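# The Morita equivalence classes of blocks of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the converse of Scopes's theorem. Apart from one known coincidence in characteristic 2 and weight 3, two blocks of symmetric groups are Morita equivalent if and only if they are Scopes equivalent, possibly after tensoring with the sign representation. This holds over every field of characteristic $p>0$ and for every weight. It determines the number of Morita equivalence classes, answering a question of Sambale.

## 1. Introduction

Let $\mathbb F$ be a field of characteristic $p>0$. Morita equivalences are taken to be $\mathbb F$-linear.

There are two standard sources of Morita equivalences between blocks of symmetric groups. Tensoring with the sign representation identifies a block with its *conjugate*. Scopes [Sc] showed that two blocks of weight $w$ forming a $[w:k]$-pair with $k\ge w$ are Morita equivalent and have the same decomposition matrix. Such pairs generate *Scopes equivalence*.

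Richards [Ri] classified the Scopes classes by their *pyramid numbers*. He deduced that the number $M(p,w)$ of Morita classes of weight $w\ge1$ satisfies
$$M(p,w)\le \frac1{2p}\binom{wp}{p-1}+\frac12\binom{\lfloor wp/2\rfloor}{\lfloor p/2\rfloor}.\tag{1.1}$$
Scopes classes have since been classified and counted in greater generality [We, CT, LQ]. Those results do not say whether different Scopes classes can be Morita equivalent.

**Previous results.** Sambale [Sa] asked whether (1.1) is sharp. He found by computer that the 2-blocks of weight 3 with cores $(1)$ and $(2,1)$ are Morita equivalent over $\mathbb F_2$. He conjectured equality in all other cases with $w=2$ or $p\le3$. For equivalences over a $p$-adic ring, he verified equality by computer for

- $w=2$ and $p\le 11$;
- $w=3$ and $p=5,7$;
- $p=3$ and $w\le15$;
- $p=2$ and $3\ne w\le28$ or $w=32$.

He also obtained $496\le M(5,4)\le507$ and $1278\le M(5,5)\le1298$.

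Over a field the problem is harder, since a Morita equivalence need not visibly preserve decomposition numbers. Here Danz and Erdmann [DE] proved the converse of Scopes's theorem for blocks of weight 2 in odd characteristic whose cores are hooks.

**New results.**

**Theorem A.** *Let $B,B'$ be blocks of symmetric groups over $\mathbb F$, where $B$ has weight $w$ and $(p,w)\ne(2,3)$. The following are equivalent.*

1. *$B$ and $B'$ are Morita equivalent.*
2. *Their decomposition matrices agree up to permutations of rows and columns.*
3. *$B$ is Scopes equivalent to $B'$ or to the conjugate of $B'$.*

*For $p=2$, these conditions already follow if the Cartan matrices agree up to relabelling the simple modules.*

**Corollary B.** *Equality holds in (1.1) for all primes $p$ and all $w\ge1$, except that $M(2,3)=2$.*

In particular, Sambale's conjectured formulas hold, $M(5,4)=507$ and $M(5,5)=1298$. Scopes equivalences are defined integrally [Pu], so for $(p,w)\neq(2,3)$ the same classification holds over $\mathbb Z_p$. For the one exceptional pair we quote Sambale's computation over $\mathbb F_2$ and make no claim over $\mathbb Z_2$.

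**Method.** Our setup resembles that of Chuang and Tan [CT]. On the rank-level dual side, all blocks in an affine Weyl group orbit share one set of multipartitions, and only a charge varies. The pyramid numbers are truncated differences of that charge, and they are detected by extremal multipartitions in which one bead moves a long way.

We show that a Morita equivalence must preserve such extremal multipartitions. The tools are the shortest vectors of the Cartan lattice (§3) and a positivity property coming from derived equivalences (§4). For odd $p$ we then recover the pyramid numbers (§§5–6), partly from the $p$-signs that Sambale also used. The prime 2 is treated in §7.

## 2. One lattice for all blocks of a given weight

### 2.1 Charges

A *charge* is a tuple $\theta\in(\frac1p\mathbb Z)^p$ whose entries are distinct modulo $\mathbb Z$. *Runner $i$* is the set $\theta_i+\mathbb Z$. We call runner $i$ *longer* than runner $j$ if $\theta_i>\theta_j$.

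For a multipartition $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^p)$ of $w$, put beads at the positions $\theta_i+\lambda^i_r-r$ for $r\ge1$. Multiplying by $p$ gives a $\beta$-set of a partition $\boldsymbol\lambda(\theta)$. These are the partitions in a block $B_\theta$ of weight $w$, and every block arises this way. Componentwise conjugation satisfies $\boldsymbol\lambda(\theta)'=\boldsymbol\lambda'(-\theta)$, so $B_{-\theta}$ is the conjugate of $B_\theta$.

Write $S(\boldsymbol\lambda)$ for the Specht module of $\boldsymbol\lambda(\theta)$, and $D(\boldsymbol\lambda)$ for its simple head if $\boldsymbol\lambda(\theta)$ is $p$-regular. Put
$$\delta_{ij}=\lceil\theta_j-\theta_i\rceil,\qquad \pi_{ij}=\min\bigl(w,\max(0,\delta_{ij})\bigr).$$
Note that $\delta_{ji}=1-\delta_{ij}$ for $i\ne j$. If $\theta_1<\dots<\theta_p$, the $\pi_{ij}$ with $i<j$ are the pyramid numbers in the normalisation of [CT].

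We use the following known results.

- **(F1)** Blocks of the same weight are Scopes equivalent if and only if they have the same pyramid numbers [Ri], [CT, §3.2].
- **(F2)** $[S^\lambda:D^\mu]\neq0$ implies $\mu\trianglerighteq\lambda$, and $[S^\mu:D^\mu]=1$ [J1].
- **(F3)** If $\lambda_1=\mu_1$, then $[S^\lambda:D^\mu]$ is unchanged by deleting both first rows [J2].
- **(F4)** In weight one, index the partitions by runners. Only the shortest runner gives a $p$-singular partition. The simple module of any other runner occurs exactly in the Specht modules of that runner and of the next shorter one. This is the usual Brauer tree.
- **(F5)** For odd $p$, $S^\lambda$ is reducible if some node has hook length divisible by $p$, while its row and its column each contain a hook length prime to $p$ [Ly, Fa].

The *$p$-sign* is $\epsilon_\theta(\boldsymbol\lambda)=(-1)^N$, where $N$ counts how often one bead passes another as the beads are lowered to the core. Equivalently, it is the sign of the permutation comparing the order of the beads with their order in the core.

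### 2.2 The lattice

We use symmetric functions $s_\lambda,h_k,e_k$ and power sums $\mathsf p_k$, in plethystic notation. Thus $s_\lambda[-X]=(-1)^{|\lambda|}s_{\lambda'}[X]$.

The ring $\mathcal F=\Lambda[X_1]\otimes\dots\otimes\Lambda[X_p]$ has the orthonormal $\mathbb Z$-basis $s_{\boldsymbol\lambda}=\prod_i s_{\lambda^i}[X_i]$. Supports and coordinates refer to this basis. The *norm* of $f$ is $\langle f,f\rangle$, and $g^\perp$ is the adjoint of multiplication by $g$. Put $\Sigma=X_1+\dots+X_p$ and
$$L=\{f\in\mathcal F: f[X_1+Z,\dots,X_p+Z]=f\}.$$
Equivalently, $L$ is the common kernel of the $e_k[\Sigma]^\perp$, or of the $\mathsf p_k[\Sigma]^\perp$, for $k\ge1$. So $L$ is orthogonal to the ideal generated by the $e_k[\Sigma]$.

Taking $Z=-X_i$ shows that $f\in L$ is determined by $f|_{X_i=0}$. For any oriented tree on $\{1,\dots,p\}$, the ring $L$ is the polynomial ring on the $h_k[X_i-X_j]$, with $k\ge1$ and $i\to j$ an edge. Let $L_w$ be its part of degree $w$.

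The following is a form of Osima's description of decomposition matrices (see [Sa, §4]).

**Lemma 2.1.** *The isometry $I_\theta:s_{\boldsymbol\lambda}\mapsto\epsilon_\theta(\boldsymbol\lambda)\chi^{\boldsymbol\lambda(\theta)}$ maps $L_w$ onto the group of virtual projective characters of $B_\theta$.*

*Proof.* A virtual character is virtual projective exactly when it vanishes on $p$-singular classes. This means that it is killed by the Murnaghan–Nakayama operators removing $kp$-hooks, for all $k\geq1$. Removing such a hook lowers a bead by $k$. The beads passed on other runners account for the change in $\epsilon_\theta$. Those passed on the same runner give the Murnaghan–Nakayama sign in that component. So $I_\theta$ identifies the operator with $\mathsf p_k[\Sigma]^\perp$. ∎

Let $\mathcal P_\theta$ be the basis of $L_w$ corresponding to the indecomposable projective modules. Its Gram matrix is the Cartan matrix. The decomposition numbers are
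$$\epsilon_\theta(\boldsymbol\lambda)\langle P,s_{\boldsymbol\lambda}\rangle\qquad(P\in\mathcal P_\theta).\tag{2.1}$$
We accordingly regard Brauer characters as linear forms on $L_w$.

Permuting the entries of $\theta$ transforms $\mathcal P_\theta$ by permuting the alphabets. Replacing $\theta$ by $-\theta$ transforms it by $f\mapsto(-1)^{(p-1)w}f[-X_1,\dots,-X_p]$.

## 3. Shortest vectors

For $i\ne j$, let $[a,b]_{ij}$ be the multipartition with $(a)$ on runner $i$, $(1^b)$ on runner $j$, and nothing else. Put
$$v_{ij}=h_w[X_i-X_j]=\sum_{a+b=w}(-1)^b s_{[a,b]_{ij}}.$$

**Theorem 3.1.** *Let $0\ne f\in L_w$.*

(a) *The support of $f$ has at least $w+1$ elements.*

(b) *Let $r\ge1$. If some element of the support has $\lambda^i_1\ge r$, then at least $w+1-r$ elements do. The same holds for the number of rows $\ell(\lambda^i)$.*

(c) *For $w\ge1$, the vectors of norm $w+1$ are exactly the $\pm v_{ij}$.*

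*Proof.* We use induction on $w$, the case $w=0$ being trivial. Let $X_i$ be an alphabet on which $f$ depends. Call $\lambda_1^i$ the *level* of $\boldsymbol\lambda$, and let $m\ge1$ be the largest level in the support.

The operator $h_m[X_i]^\perp$ preserves $L$. It kills terms of level less than $m$, and deletes the first row of $\lambda^i$ in terms of level $m$. By induction, there are at least $w-m+1$ terms of level $m$.

Every level $r$ with $0\le r<m$ occurs. Otherwise write $f=f_++f_-$, where the terms of $f_+$ have level above $r$ and those of $f_-$ have level below $r$. The operator $e_k[\Sigma]^\perp$ removes vertical strips, so it lowers levels by at most one. The images of $f_+$ and $f_-$ therefore have disjoint supports, and both vanish. Hence $f_+\in L$. But $f_+\neq0$ and $f_+|_{X_i=0}=0$, which is impossible.

This proves (a) and the first part of (b). The second part follows by negating all alphabets.

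Suppose $f$ has norm $w+1$. Then for every alphabet $X_i$ on which $f$ depends, $f|_{X_i=0}$ is a single term $\pm s_{\boldsymbol\lambda}$. Fixing one such $i$ gives $f=\pm\prod_{l\ne i}s_{\lambda^l}[X_l-X_i]$. Choose $j$ with $\lambda^j\ne\varnothing$. Since $f|_{X_j=0}$ is a single term, it is homogeneous in each alphabet. This forces $\lambda^l=\varnothing$ for $l\neq i,j$.

Thus $f=\pm s_\lambda[X_j-X_i]$, which has at least one term for each $\mu\subseteq\lambda$. There are more than $w+1$ such $\mu$ unless $\lambda$ is a row or a column. ∎

In particular, the Cartan matrix determines $w$.

We also need an identity for hooks. For $r\ge1$ and $n,d\ge0$,
$$\sum_{u=0}^n(-1)^u s_{(r,1^u)}\,s_{(n-u+1,1^d)}=s_{(r+n+1,1^d)}+(-1)^n s_{(r,1^{n+d+1})}.\tag{3.1}$$
To prove it, put $G(x,y)=\sum_{a,b\ge0} s_{(a+1,1^b)}x^a(-y)^b$ and $h(x)=\sum h_kx^k$. Pieri's rule gives $1+(x-y)G(x,y)=h(x)/h(y)$. Hence
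$$G(x,t)G(t,y)=\frac{G(x,y)-G(t,y)}{x-t}-\frac{G(x,t)-G(x,y)}{t-y}.$$
Now compare coefficients of $x^{r-1}t^ny^d$.

## 4. Positivity

Let $\mathbf i=(i_1,\dots,i_p)$ be an ordering of the runners. An *$\mathbf i$-monomial* is a product, of total degree $w$, of factors
$$(-1)^{rk}\,h_k[X_{i_r}-X_{i_{r+1}}]\qquad(1\le r<p,\ k\ge1).$$
The $\mathbf i$-monomials form a basis of $L_w$. Replacing $(-1)^{rk}$ by $(-1)^{(r+1)k}$ multiplies all of them by $(-1)^w$, and we use either convention.

A linear form on $L_w$ is *coherent* if, for every $\mathbf i$, it is either $\ge0$ on all $\mathbf i$-monomials or $\le0$ on all of them. An isometry $\phi$ of $L_w$ is *coherent* if every form $\langle\phi(\cdot),s_{\boldsymbol\lambda}\rangle$ is coherent.

**Proposition 4.1.** *If $B_\theta$ and $B_{\theta'}$ satisfy (1) or (2) of Theorem A, the resulting isometry $\phi$ of $L_w$, with $\phi(\mathcal P_\theta)=\mathcal P_{\theta'}$, is coherent.*

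*Proof.* The coefficient of $s_{\boldsymbol\mu}$ in an $\mathbf i$-monomial is zero or has sign $\prod_r(-1)^{r|\mu^{i_r}|}$. Under (2), each $\langle\phi(\cdot),s_{\boldsymbol\lambda}\rangle$ equals some $\pm\langle\cdot,s_{\boldsymbol\mu}\rangle$, so $\phi$ is coherent. Now assume (1). We may take $\mathbb F$ algebraically closed.

**Step 1. Any two blocks $B_\tau,B_\theta$ of weight $w$ are related by a derived equivalence inducing $\pm1$ on $L_w$.**

Suppose $\theta_j\equiv\theta_i+1/p\pmod{\mathbb Z}$. Form $\theta^*$ by adding $1/p$ to $\theta_i$ and subtracting $1/p$ from $\theta_j$. Such moves generate the action of the affine symmetric group. Together with translations they connect any two charges, so it suffices to treat $\theta$ and $\theta^*$.

Passing from $\boldsymbol\lambda(\theta)$ to $\boldsymbol\lambda(\theta^*)$ exchanges the contents of each pair of positions $(x,x+1/p)$ with $x\in\theta_i+\mathbb Z$. Let $E,F$ be the Robinson restriction and induction operators that move a bead within such a pair. Chuang and Rouquier [CR, Theorem 6.4 and §7.1] construct a derived equivalence acting on Grothendieck groups as $\exp(-F)\exp(E)\exp(-F)$.

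Each pair containing exactly one bead contributes a natural $\mathfrak{sl}_2$-module as a tensor factor. So this operator sends $\chi^{\boldsymbol\lambda(\theta)}$ to $\pm(-1)^a\chi^{\boldsymbol\lambda(\theta^*)}$. Here $a$ counts the pairs occupied only at $x$, and $\pm$ is independent of $\boldsymbol\lambda$.

The exchange reverses the order of two beads exactly when they fill a pair. On a finite abacus, the number of full pairs plus $a$ is the number of beads on runner $i$. So $\epsilon_{\theta^*}(\boldsymbol\lambda)=\pm(-1)^a\epsilon_\theta(\boldsymbol\lambda)$, again with a constant sign. Hence the operator is $\pm I_{\theta^*}I_\theta^{-1}$.

**Step 2. For each $\mathbf i$ there is a charge $\tau$ such that, up to one common sign, every $\mathbf i$-monomial is a positive multiple of the class of a projective $B_\tau$-module.**

This is the standard computation in a RoCK block (compare [LM]). Take $\tau_{i_r}=rN+(r-1)/p$ with $N\gg w$. For a multipartition of size at most $w$, let $A_r$ be the set of occupied abacus rows on runner $i_r$. Then $A_1\subset\dots\subset A_p$.

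Let $F_r$ move a bead from runner $i_r$ to runner $i_{r+1}$ in the same row. Let $F_0$ move a bead from runner $i_p$ to runner $i_1$ in the next row. With $F^{(k)}=F^k/k!$, consider
$$F_r^{(k)}F_{r+1}^{(k)}\cdots F_{p-1}^{(k)}\;F_{r-1}^{(k)}\cdots F_1^{(k)}F_0^{(k)}.$$
The first operator applied deletes a $k$-set $Y$ from $A_p$ and adds $Y+1$ to $A_1$. The subsequent operators, except the last, have no choices. They leave $A_r\sqcup(Y+1)$ on runner $i_r$ and $A_{r+1}\setminus Y$ on runner $i_{r+1}$, with $Y\subset A_{r+1}$.

Let $[x,y]$ be a maximal interval in $Y$. The last operator can move the beads in rows $x+1,\dots,y$. It can also use row $x$ if $x\in A_r$, and row $y+1$ if $y+1\notin A_{r+1}$. These two conditions cannot both hold, since $N\gg w$. As $k$ beads must move, exactly one holds for each interval.

In the first case the net effect is to move one bead on runner $i_r$ from $x$ to $y+1$ across gaps. In the second it is to move each bead in rows $x,\dots,y$ of runner $i_{r+1}$ by one step. By Pieri's rules, the operator acts on multipartitions as multiplication by $\sum_{a+b=k}h_a[X_{i_r}]e_b[X_{i_{r+1}}]$.

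Since $\epsilon_\tau(\boldsymbol\lambda)=\prod_r(-1)^{(p-r)|\lambda^{i_r}|}$, this corresponds under $I_\tau$ to multiplication by $(-1)^{(p-r)k}h_k[X_{i_r}-X_{i_{r+1}}]$. The character of the core is projective, and induction preserves projectivity. Step 2 follows.

**Step 3.** Compose the equivalence of Step 1 with the Morita equivalence. For $\mathbf i$-monomials $Q_1,Q_2$ we obtain bounded complexes $T_1,T_2$ of projective $B_{\theta'}$-modules. Up to a common sign, their classes are positive multiples of $\phi Q_1,\phi Q_2$. The complex $T=T_1\oplus T_2$ satisfies $\operatorname{Hom}(T,T[n])=0$ for $n\ne0$.

By Rickard [Rk], a bounded complex of projectives with no self-maps of degree 2 lifts to the Witt ring $\mathcal O$ of $\mathbb F$. Let $\widetilde T=\widetilde T_1\oplus\widetilde T_2$ be such a lift. Its endomorphism complex consists of finite free $\mathcal O$-modules. By Nakayama's lemma it has cohomology only in degree zero.

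Over the fraction field the group algebra is semisimple. Hence each irreducible character occurs in at most one cohomological degree of $\widetilde T$ (compare [Ei, §4]). Its multiplicities in the classes of $T_1$ and $T_2$ therefore cannot have opposite signs. ∎

We will often use the following consequence.

**(∗)** *Let $\phi$ be coherent and $x=\pm\langle\phi(\cdot),s_{\boldsymbol\lambda}\rangle$. If $Q,Q'$ are orthogonal $\mathbf i$-monomials and $x(Q)\neq0$, then $x(Q')=0$.*

Indeed, $0=\sum_{\boldsymbol\mu}\langle\phi Q,s_{\boldsymbol\mu}\rangle\langle\phi Q',s_{\boldsymbol\mu}\rangle$ is a sum of nonnegative terms.

## 5. Odd primes: extremal characters are preserved

In §§5–6 we assume that $p$ is odd, $w\ge2$ and $(p,w)\ne(3,2)$. Let $\phi$ be as in Proposition 4.1.

**Lemma 5.1.** *After permuting the entries of $\theta'$, possibly negating $\theta'$, and multiplying $\phi$ by a sign $\eta$, we may assume that $\phi(v_{ij})=v_{ij}$ for all $i\ne j$.*

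*Proof.* By Theorem 3.1, $\phi$ permutes the $\pm v_{ij}$. For distinct pairs, $\langle v_{ij},v_{lm}\rangle=1$ if $i=l$, if $j=m$, or if $w=2$ and $(l,m)=(j,i)$. Otherwise it is $0$. The resulting graph on pairs is connected. So $\phi$ is a common sign times a graph automorphism.

If $w=2$, then $p\ge5$, and the edges $\{(i,j),(j,i)\}$ are exactly those lying in no triangle. Discard them. The maximal cliques are now the rows $\{(i,*)\}$ and the columns $\{(*,j)\}$. Two distinct cliques meet exactly when they are row $i$ and column $j\neq i$. Hence every automorphism is a permutation of the indices, possibly followed by $(i,j)\mapsto(j,i)$. These are realised by the operations at the end of §2. ∎

The normalised $\phi$ is still coherent, and $\phi(\mathcal P_\theta)=\eta\mathcal P_{\theta'}$.

Let $\rho_i$ and $\gamma_i$ be the multipartitions with $(w)$ and $(1^w)$, respectively, on runner $i$. For distinct $i,j,l$, let $[a,b]_{ij}^l$ be $[a,b]_{ij}$ with $(1)$ added on runner $l$. The *test multipartitions* are:

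- (a) $[a,b]_{ij}$ with $a+b=w$;
- (b) $(w-1,1)$ on a single runner;
- (c) $[a,b]_{ij}^l$ with $a+b=w-1$, provided $p\ge5$ and $w\ge3$.

**Proposition 5.2.** *For every test multipartition $\boldsymbol\lambda$ and every $f\in L_w$, we have $\langle\phi f,s_{\boldsymbol\lambda}\rangle=\langle f,s_{\boldsymbol\lambda}\rangle$.*

*Proof.* **Type (a).** Fix distinct $i,j,l$. Let $\sigma:L\to\mathbb Z[y,z]$ be the plethystic specialisation $X_i\mapsto y$, $X_j\mapsto-z$, with all other alphabets sent to zero. Let $\chi_a(f)$ be the coefficient of $y^az^b$ in $\sigma(f)$, where $a+b=w$. Then
$$\chi_a(f)=(-1)^b\langle f,s_{[a,b]_{ij}}\rangle,\qquad \langle f,v_{ij}\rangle=\sum_a\chi_a(f).$$
Put $x=\chi_a\circ\phi$, so that $x(v_{ij})=1$.

The map $\sigma$ is onto. Its kernel is generated by $h_k[X_j-X_l]$ and $h_k[X_l-X_i]$ for $k\ge2$, together with all $h_k[X_m-X_n]$, $k\ge1$, along a path through the runners other than $i,j$. Apply (∗) with $Q=v_{ij}$ to the orderings $(i,j,l,\dots)$ and $(\dots,l,i,j)$. It shows that $x$ vanishes on $\ker\sigma\cap L_w$. Thus
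$$x=\sum_s c_s\chi_s,\qquad c_s\in\mathbb Z,\qquad\sum_s c_s=1.$$

The table lists images under $\sigma$ of some monomials.

| Ordering | Images |
|---|---|
| $(i,j,l,\dots)$ | $h_s(y,z)\,z^{w-s}$ for $0\le s\le w$ |
| $(\dots,l,i,j)$ | $y^s\,h_{w-s}(y,z)$ for $0\le s\le w$ |
| $(j,i,l,\dots)$ | $(yz)^s\,y^{w-2s}$ for $0\le s\le w/2$ |
| $(\dots,l,j,i)$ | $(yz)^s\,z^{w-2s}$ for $0\le s\le w/2$ |

The first two families contain $v_{ij}$, so $x$ is nonnegative on them. Hence every partial sum $c_0+\dots+c_s$ is $0$ or $1$. The nonzero $c_s$ therefore read $1,-1,\dots,1$.

By the last two families, each of the ranges $s\ge w/2$ and $s\le w/2$ contains at most one nonzero $c_s$. The total number is odd, so it is one. Thus $x=\chi_{a'}$ for some $a'$.

Since $\sigma(v_{il})=y^w$, evaluation at $v_{il}$ shows that $a'=w$ when $a=w$. So $\phi$ preserves the form $\langle\cdot,s_{\rho_m}\rangle$ for every $m$. Put $c=-1/p$, with the convention $\mathsf p_k[cX]=c\,\mathsf p_k[X]$. The form $\langle\cdot,s_{\rho_m}\rangle$ is represented in $\mathbb Q\otimes L_w$ by
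$$g_m=h_w[X_m+c\Sigma].$$
Hence $\phi g_m=g_m$, and so $\chi_{a'}(g_m)=\chi_a(g_m)$. Now $\sigma(g_i)=h_w[(1+c)y-cz]$ and $\sigma(g_l)=h_w[cy-cz]$. From $h_a[cy]=\binom{c+a-1}{a}y^a$ we see that $\chi_a(g_l)\neq0$ and
$$\frac{\chi_a(g_i)}{\chi_a(g_l)}=\frac{c+a}{c}=1-pa.\tag{5.1}$$
Therefore $a'=a$.

**Type (b).** This follows from type (a), because $L_w$ is orthogonal to
$$h_{w-1}[X_t]\,h_1[\Sigma]=s_{\rho_t}+s_{(w-1,1)}[X_t]+\sum_{i\ne t}s_{[w-1,1]_{ti}}.\tag{5.2}$$

**Type (c).** Let $N$ be the set of runners other than $i,j,l$, so $|N|\ge2$. For $m\in N$ put
$$Q_m=h_{w-1}[X_i-X_j]\,h_1[X_l-X_m].$$
This has norm $2w$. We first show that $f=\phi Q_m$ equals $Q_m$. Again call $\lambda_1^i$ the level.

Let $1\le r\le w-1$ and $k=w-1-r$. Identity (3.1) with $d=0$ gives $h_{w-1}=\sum_{u=0}^k(-1)^us_{(r,1^u)}h_{k-u}$. Modulo the ideal orthogonal to $L$, we have $h_a[X_i]\equiv(-1)^ae_a[\Sigma-X_i]$. So for $n\ne i$,
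$$\langle f,s_{[w-1,1]_{in}}\rangle=(-1)^k\sum_{u=0}^k\bigl\langle f,\ s_{(r,1^u)}[X_i]\,e_{k-u}[\Sigma-X_i]\,h_1[X_n]\bigr\rangle.$$
The sum is a nonnegative combination of coordinates of $f$ of level $r$. By type (a), the left side is $1$ for $n=l$ and $-1$ for $n=m$. Thus $f$ has at least two terms of level $r$.

Also by type (a), $f$ has the same nonzero coordinates as $Q_m$ at $[1,w-1]_{lj}$ and $[1,w-1]_{mj}$. Since $f$ has norm $2w$, these are its only terms of level zero. So $f|_{X_i=0}=Q_m|_{X_i=0}$, and $f=Q_m$.

Now let $\sigma':L\to\mathbb Z[y,z,t]/(t^2)$ be defined like $\sigma$, but with $X_l\mapsto t$. For $a+b=w-1$, let $\psi_a(f)$ be the coefficient of $ty^az^b$ in $\sigma'(f)$. This equals $(-1)^b\langle f,s_{[a,b]^l_{ij}}\rangle$. Put $x=\psi_a\circ\phi$, so $x(Q_m)=1$ for all $m\in N$.

Let $J$ be the ideal of $L$ generated by

- $h_k[X_j-X_n]$ and $h_k[X_n-X_i]$, for $k\ge2$ and $n\in N$;
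- the homogeneous elements of degree at least two involving neither $X_i$ nor $X_j$.

Multiples of these generators have support disjoint from that of $Q_m$, provided $m\ne n$. Apply (∗) to the orderings $(i,j,n,\dots,m,l)$ and $(l,m,\dots,n,i,j)$. It shows that $x$ vanishes on $J\cap L_w$.

Fix $n\in N$. The ring $L/J$ is generated by
$$y=h_1[X_i-X_n],\quad z=h_1[X_n-X_j],\quad t=h_1[X_l-X_n],\quad u_m=h_1[X_n-X_m]\quad(m\in N).$$
Any product of two of $t$ and the $u_m$ is zero. Expanding $h_2[X_j-X_m]=h_2[X_m-X_i]=0$ gives $zu_m=yu_m=0$. So $x$ factors through $\sigma'$, and
$$x=\sum_s c_s\chi_s+\sum_s d_s\psi_s$$
with integer coefficients.

The monomials for the ordering $(\dots,n,i,j,m,l)$ include $-Q_m$, and elements with images $y^sz^{w-s}$ and $-ty^sz^{w-1-s}$. Coherence gives $c_s\le0$ and $d_s\ge0$. But $\sum c_s=x(v_{ij})=0$ and $\sum d_s=x(Q_m)=1$. Hence $x=\psi_{a'}$ for some $a'$. As in (5.1), $\psi_a(g_i)/\psi_a(g_n)=1-pa$, so $a'=a$. ∎

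## 6. Odd primes: recovering the pyramid numbers

Identify the simple modules of $B_\theta$ and $B_{\theta'}$ through $\phi$. Every row of a decomposition matrix is nonnegative and nonzero. So Proposition 5.2 and (2.1) give:

**(T)** *For a test multipartition $\boldsymbol\lambda$, the modules $S(\boldsymbol\lambda)$ in the two blocks have the same composition factors, and $\epsilon_{\theta'}(\boldsymbol\lambda)=\eta\,\epsilon_\theta(\boldsymbol\lambda)$.*

### 6.1 The order of the runners

Call runner $t$ *isolated* if $|\theta_t-\theta_m|>w-1$ for all $m\ne t$.

**Lemma 6.1.** *If $t$ is longest, then $S(\rho_t)$ is simple. If $S(\rho_t)$ is simple, then $t$ is longest, or $t$ is shortest and isolated. The same holds for $\gamma_t$ with "longest" and "shortest" interchanged.*

*Proof.* If $t$ is longest, $\rho_t(\theta)$ is lexicographically greatest in its block, and (F2) applies.

In general, the bead at $\theta_t+w-1$ and the gap at $\theta_t-1$ give a hook of length $pw$. If $\theta_m>\theta_t$, the bead at $\theta_m-1$ gives a hook of length prime to $p$ in the same column. If $m\ne t$ and $\theta_m<\theta_t+w-1$, the gap at $\theta_m$ gives one in the same row. Now use (F5). The statement for $\gamma_t$ follows by conjugation. ∎

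Let $t$ be longest. Put $\xi_i=[w-1,1]_{ti}$ for $i\ne t$, and let $\xi_t$ be $(w-1,1)$ on runner $t$. Let $\bar\theta$ be $\theta$ with $\theta_t$ decreased by $1$. Let $R$ be the span of the Brauer characters of the $S(\rho_m)$.

**Lemma 6.2.** *Every composition factor of $S(\xi_i)$ is either some $D(\rho_m)$ with $\theta_m>\theta_t-1$, which lies in $R$, or some $D(\xi_j)$, which does not. For $i\ne j$, the modules $S(\xi_i)$ and $S(\xi_j)$ share a factor outside $R$ if and only if $i,j$ are adjacent in the order given by $\bar\theta$.*

*Proof.* The $\xi_i$ are exactly the multipartitions whose largest bead is at $x=\theta_t+w-2$. Those with a larger bead are the $\rho_m$ with $\theta_m>\theta_t-1$. So (F2) gives the list of possible factors, and shows that these $D(\rho_m)$ lie in $R$.

Deleting the bead at $x$ turns the $\xi_i$ into the partitions of weight one with charge $\bar\theta$. This does not affect $p$-regularity, since at most one bead lies in $(x-1,x)$ and $p\ge3$. By (F3) and (F4), the $D(\xi_j)$ link exactly the adjacent pairs.

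Suppose $D(\xi_j)\in R$. By (F2), its Brauer character is a combination of those of the $S(\rho_m)$ and the $p$-regular $S(\xi_i)$, with coefficient one at $\xi_j$. One $\xi_i$ is $p$-singular. So some vector
$$\sum_i c_is_{\xi_i}+\sum_m r_ms_{\rho_m},$$
with the $c_i$ not all equal, is orthogonal to $L_w$. Subtracting a multiple of (5.2), assume $c_t=0$.

Pairing with $v_{ml}$, where $m,l\ne t$, gives $r_m=0$. Pairing with $\mathsf p_w[X_t-X_m]$ then gives $r_t=0$. Finally, pairing with $v_{ti}$ gives $c_i=0$ for all $i$, a contradiction. ∎

Relabel the runners in both charges so that $\theta_1<\dots<\theta_p$.

**Proposition 6.3.** *One of the following holds.*

- **(I)** $\theta'_1<\dots<\theta'_p$.
- **(II)** *$\theta'_1>\dots>\theta'_p$, and runners $1$ and $p$ are isolated for both charges.*

*Proof.* By (T) and Lemma 6.1, the shortest and longest runners of $\theta'$ are $1$ and $p$, in some order.

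Suppose $p$ is longest for $\theta'$. By (T) and Lemma 6.2, the orders given by $\bar\theta$ and $\bar\theta'$ agree up to reversal. So do the orders given by $\theta$ and $\theta'$ on $\{1,\dots,p-1\}$. Both have minimum $1$, so (I) holds.

Suppose $p$ is shortest for $\theta'$. Lemma 6.1, applied in both blocks, shows that $1$ and $p$ are isolated for both charges.

In $B_{-\theta'}$, consider the conjugates $\xi_i'$ for $i<p$. They have $(1^{w-1})$ on runner $p$ and $(1)$ on runner $i$. Here runner $p$ is longest and isolated, so these partitions have the same first $w-1$ rows. Deleting those rows leaves partitions of weight one, with the runners in the same order.

Let $i,j<p$ be adjacent for $-\theta'$, with $j$ the longer. Then $\xi'_j$ is $p$-regular. By (F3) and (F4), $D(\xi'_j)$ occurs in both $S(\xi'_i)$ and $S(\xi'_j)$. It does not occur in $S(\gamma_p)$, whose partition is lexicographically greater than that of $\xi_j'$.

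Tensor with the sign representation and use (T). In $B_\theta$, the modules $S(\xi_i)$ and $S(\xi_j)$ then share a factor other than $D(\rho_p)$. Since $p$ is isolated, Lemma 6.2 gives $|i-j|=1$. Thus $\theta'$ is monotone on $\{1,\dots,p-1\}$, and (II) holds. ∎

### 6.2 Signs

Write $\mathbf 1(\cdot)$ for an indicator, and put
$$U_i(a)=\sum_m\min(a,\pi_{im}),\qquad V_j(b)=\sum_m\min(b,\pi_{mj}),$$
$$\kappa_{ij}(a,b)=\mathbf 1(0\le\delta_{ij}<b)+\mathbf 1(a\le\delta_{ij}<a+b).$$
For multipartitions of size at most $w$,
$$\begin{aligned}\epsilon_\theta([a,b]_{ij})&=(-1)^{U_i(a)+V_j(b)+\kappa_{ij}(a,b)},\\ \epsilon_\theta([a,b]^l_{ij})&=\epsilon_\theta([a,b]_{ij})\,(-1)^{U_l(1)+\kappa_{il}(a,1)+\kappa_{lj}(1,b)}.\end{aligned}\tag{6.1}$$

To see this, start from the core. A bead raised from $\theta_i-1$ to $\theta_i-1+a$ passes $U_i(a)$ beads. A gap lowered from $\theta_j$ to $\theta_j-b$ passes $(p-1)b-V_j(b)$ beads on other runners, and $p-1$ is even. When both moves are made, the parity changes once for each of $\theta_i-1$ and $\theta_i-1+a$ lying in $(\theta_j-b,\theta_j)$. This number is $\kappa_{ij}(a,b)$. The second formula follows in the same way, since $(1)$ is both a row and a column.

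Modulo 2, and for $a+b\le w$, we have:

- $\kappa_{ij}(a,b)=0$ if $ab=0$, or if $i$ or $j$ is isolated;
- $\kappa_{ij}(a,b)=\mathbf 1(\delta_{ij}=0)$ if $\theta_i>\theta_j$ and $a,b\ge1$;
- $\kappa_{ij}(a,1)=\kappa_{ij}(1,a)=\mathbf 1(\delta_{ij}=0)+\mathbf 1(\delta_{ij}=a)$.

**Proposition 6.4.** *In case (I), $\theta$ and $\theta'$ have the same pyramid numbers. In case (II), $\theta$ and $-\theta'$ do.*

*Proof.* Let $\Delta$ denote the difference, modulo 2, between a quantity for $\theta$ and for $\theta'$. In both cases, $U_p$ and $V_1$ take even values on $[0,w]$ for both charges. Testing $\rho_p$ gives $\eta=1$. So $\Delta$ of the total exponent in (6.1) is zero for each test multipartition.

**Case (I).** The orders agree, so $\Delta U_i(1)=\Delta V_i(1)=0$ for all $i$.

For $j<p$, testing $[w-1,1]_{pj}$ gives $\Delta\mathbf 1(\delta_{pj}=0)=0$. Testing all $[a,b]_{pj}$ then gives $\Delta V_j=0$ on $[0,w]$. Symmetrically, $\Delta U_i=0$ for $i>1$.

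For $i>j$, testing $[1,w-1]_{ij}$ now gives $\Delta\mathbf 1(\delta_{ij}=0)=0$. Thus $\Delta\kappa_{ij}=0$ for $i>j$, and $\pi_{ji}=1$ exactly when $\pi'_{ji}=1$. This settles $w=2$.

Let $w\ge3$. We claim that $\pi_{ij}=\pi'_{ij}$ whenever $i<j$ and $(i,j)\ne(1,p)$. Note that an integer $\pi\in[0,w]$ is determined by the parities of $\min(a,\pi)$ for $0\le a\le w$.

- If $p=3$, the claim follows from $\Delta U_2=\Delta V_2=0$.
- If $p\ge5$, test $[a,b]_{i1}^l$ with $1<i<l$. This gives $\Delta\mathbf 1(\delta_{il}=a)=0$ for $1\le a\le w-1$, so $\pi_{il}=\pi'_{il}$. Similarly, testing $[a,b]_{pj}^l$ with $l<j<p$ gives $\pi_{lj}=\pi'_{lj}$.

Finally, testing $[a,b]_{12}$ gives $\Delta U_1=0$, and hence $\pi_{1p}=\pi'_{1p}$.

**Case (II).** We must show $\pi_{il}=\pi'_{li}$ for $i<l$. If $i=1$ or $l=p$, both equal $w$. So assume $1<i<l<p$, which forces $p\ge5$. Since $1$ and $p$ are isolated, testing $[a,b]_{m1}$ and $[a,b]_{pm}$ gives $\Delta U_m=\Delta V_m=0$ for $1<m<p$.

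If $w=2$, testing $[1,1]_{il}$ gives $\mathbf 1(\delta_{il}=1)=\mathbf 1(\delta'_{il}=0)=\mathbf 1(\delta'_{li}=1)$, as required.

If $w\ge3$, testing $[a,b]^l_{i1}$ gives
$$\mathbf 1(\delta_{il}=a)=\mathbf 1(\delta'_{il}=0)\qquad(1\le a\le w-1).$$
The right side is independent of $a$, and there are at least two values of $a$. So both sides vanish, and $\pi_{il}=w$. Testing $[a,b]^i_{l1}$ gives $\pi'_{li}=w$ in the same way. ∎

## 7. The prime 2

Let $p=2$ and $w\ge2$. The Scopes classes are represented by blocks $B^{(q)}$, $1\le q\le w$, with $\theta_1-\theta_2=q-\frac12$. The core of $B^{(q)}$ is $(q-1,\dots,1)$.

Identify $\Lambda_w$ with $L_w$ by $f\mapsto f[X_1-X_2]$. In this section $\langle\,,\rangle$ is the Hall form on $\Lambda$, and $(\,,)$ is the form of $L_w$. With $f_{\alpha\beta}=\langle f,s_\alpha s_\beta\rangle$, we have
$$f[X_1-X_2]=\sum_{\alpha,\beta}(-1)^{|\beta|}f_{\alpha\beta}\,s_{(\alpha,\beta')},\qquad (f,g)=\sum_{\alpha,\beta} f_{\alpha\beta}\,g_{\alpha\beta}.$$
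For $0\le b<w$, put $H_b=s_{(w-b,1^b)}$ and $c_b(f)=(-1)^b\langle f,H_b\rangle$. Then $(f,\mathsf p_w)=2\sum_b c_b(f)$.

Let $\alpha,\beta$ be nonempty, of total size $w$. By the Littlewood–Richardson rule, $s_\alpha s_\beta$ contains no hook unless both are hooks. In that case it contains exactly $H_{b-1}$ and $H_b$, once each, where $b+1=\ell(\alpha)+\ell(\beta)$.

Call $f$ *effective* in a block if $(f,P)\ge0$ for all its projective classes $P$.

**Lemma 7.1.** *In $B^{(q)}$, the vector $H_b$ is effective for $b\le q-2$. If $q<w$, then $H_{q-1}$ is not effective.*

*Proof.* Suppose $\ell(\alpha)+\ell(\beta)\le q$. In $(\alpha,\beta')$, every bead of runner 2 is at a smaller position than every gap of runner 1. So $\epsilon_\theta(\alpha,\beta')=(-1)^{|\beta|}$. Hence $I_\theta(H_b)$ is a genuine character for $b\le q-2$.

If $\ell(\alpha)+\ell(\beta)=q+1$ and $\alpha\ne\varnothing$, deleting the last row of $\alpha$ passes exactly one bead. So the sign is $-(-1)^{|\beta|}$. For $q<w$ we therefore have $I_\theta(H_{q-1})=A-Z$. Here $A$ and $Z\neq0$ are characters whose constituents have $\ell(\alpha)+\ell(\beta)=q$ and $q+1$, respectively.

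Let $W$ be the span of the forms $\langle\cdot,s_\lambda\rangle$ with $\ell(\lambda)\le q$. These are the Brauer characters of exactly those partitions in the block with at most $q$ rows. Those partitions are 2-regular, so by (F2) $W$ is spanned by irreducible Brauer characters.

The Brauer character of $(\alpha,\beta')$ is $\pm\langle\cdot,s_\alpha s_\beta\rangle$. It lies in $W$ if and only if $\ell(\alpha)+\ell(\beta)\le q$. So some simple module occurs in $Z$ but not in $A$. ∎

**Lemma 7.2.** *For $f\in\Lambda_w$, writing $c_b=c_b(f)$,*
$$(f,f)\ge2\sum_\lambda|\langle f,s_\lambda\rangle|+\sum_{d<d'}|c_d-c_{d'}|.\tag{7.1}$$
*If $f$ is a combination of hooks, then*
$$(f,f)=2\sum_b c_b^2+\sum_{b=1}^{w-1}b(w-b)(c_{b-1}-c_b)^2.\tag{7.2}$$

*Proof.* Apply (3.1) with $r=w-d'$ and $n=d'-d-1$. It expresses $c_d-c_{d'}$ as a signed sum of coordinates $f_{\alpha\beta}$ with $\alpha_1=w-d'$ and $\ell(\beta)=d+1$. These sets of coordinates are disjoint for different pairs $(d,d')$. They also avoid the coordinates $f_{\lambda\varnothing}=f_{\varnothing\lambda}$. Since $(f,f)\ge\sum|f_{\alpha\beta}|$, we obtain (7.1).

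For (7.2), there are $b(w-b)$ pairs of nonempty hooks of total size $w$ with $\ell(\alpha)+\ell(\beta)=b+1$. Each has $f_{\alpha\beta}=\pm(c_{b-1}-c_b)$. ∎

**Proposition 7.3.** *Suppose an isometry $\phi$ maps the projective basis of $B^{(q)}$ onto that of $B^{(q')}$. Then $\phi H_0=H_0$. If $w\ge4$, then $\phi H_b=H_b$ for all $b$.*

*Proof.* **Step 1: $c_0$ and $H_0$ are preserved.** Kiyota, Okuyama and Wada [KOW] proved that each 2-block of a symmetric group has a unique irreducible Brauer character of height zero. Here it is $c_0$, the character of $S(\rho_1)$. Indeed, this module is simple by (F2) and has height zero by the hook formula.

Height zero is detected by the Cartan matrix $C$. Let $\mathsf d$ be the defect, which depends only on $w$, and let $[\,,]^0$ be the scalar product over 2-regular elements. For ordinary irreducible characters in the block, $2^{\mathsf d}[\chi,\psi]^0$ is a 2-adic integer, and it is odd exactly when both have height zero [Na, Lemma 3.22 and Theorem 3.24]. By bilinearity, an irreducible Brauer character $\varphi$ has height zero exactly when $2^{\mathsf d}(C^{-1})_{\varphi\varphi}$ is odd.

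Therefore $c_0\circ\phi=c_0$. By Theorem 3.1 the shortest vectors are $\pm h_w$ and $\pm e_w$. So $\phi h_w=h_w$ and $\phi e_w=\pm e_w$. From now on let $w\ge4$.

**Step 2: $\mathsf p_w$ is fixed.** The vector $f=\phi\,\mathsf p_w$ satisfies
$$(f,f)=2w,\qquad c_0(f)=1,\qquad (f,h_w)=2,\qquad (f,e_w)=\pm2.$$
Let $t$ be the number of nonzero $c_b(f)$.

Suppose $t=1$, and put $r=\lceil w/2\rceil$. Consider the four subsets of the support $\{(\alpha,\beta):f_{\alpha\beta}\ne0\}$ defined by
$$\ell(\alpha)\ge r,\qquad\ell(\beta)\ge r,\qquad\alpha_1\ge w+1-r,\qquad\beta_1\ge w+1-r.$$
The first two are nonempty since $(f,e_w)\ne0$ and $f_{\alpha\beta}=f_{\beta\alpha}$. The last two are nonempty since $c_0\ne0$. By Theorem 3.1(b), their sizes sum to at least $2w+2$.

The first two share at most one element. Any other overlap would be the single hook $H_{r-1}$ paired with $\varnothing$, and $c_{r-1}=0$. So the support has at least $2w+1$ elements, a contradiction.

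Thus $t\ge2$, and (7.1) gives
$$2w\ge2t+t(w-t)=2w+(t-2)(w-t).$$
Equality holds throughout. So $f$ is a combination of hooks, all its nonzero $c_b$ equal $1$, and $t\in\{2,w\}$.

If $t=2$, then $f=H_0+(-1)^bH_b$. For $b\ge2$ this gives $(f,h_w)=w+1$. For $b=1$ it gives $(f,e_w)=0$, since $w\geq4$. Both are impossible. Hence $t=w$ and $f=\mathsf p_w$.

**Step 3: all hooks are fixed.** For $1\le m<w$, let $u_m=\sum_{b<m}(-1)^bH_b$ and $f=\phi u_m$. By Step 2 and (7.2),
$$\sum_b c_b(f)=m,\qquad (f,f)=2m+m(w-m).$$
If two entries of an integer vector differ by at least two, transferring one unit from the larger to the smaller strictly decreases $\sum_{d<d'}|c_d-c_{d'}|$. So this sum is at least $m(w-m)$, with equality only if all $c_b\in\{0,1\}$.

By (7.1), $f$ is therefore a combination of hooks with all $c_b\in\{0,1\}$. Now (7.2) reads
$$\sum_{d<d'}\ \sum_{d<b\le d'}|c_{b-1}-c_b|=m(w-m)=\sum_{d<d'}|c_d-c_{d'}|.$$
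This forces the sequence $(c_b)$ to be monotone. As $c_0=1$, we get $f=u_m$. The $u_m$ and $\mathsf p_w$ span the hooks. ∎

## 8. Proofs of Theorem A and Corollary B

Condition (3) implies (1) and (2) by [Sc]. Conversely, either (1) or (2) gives equal Cartan matrices, and hence equal weights by Theorem 3.1. For $w\le1$ there is only one Scopes class, so let $w\ge2$.

**Odd $p$, with $(p,w)\ne(3,2)$.** Proposition 6.4 and (F1) give (3).

**The case $(p,w)=(3,2)$.** Up to conjugation there are four Scopes classes, with cores $\varnothing$, $(1)$, $(2)$ and $(3,1,1)$. By the decomposition matrices in [J1, Appendix], their Cartan matrices have respectively $1$, $3$, $2$ and $4$ diagonal entries equal to $3$. So the four are pairwise inequivalent.

**The case $p=2$.** Suppose $B^{(q)}$ and $B^{(q')}$ have the same Cartan matrix, with $q<q'\le w$. By Lemma 7.1, $H_{q-1}$ is effective in $B^{(q')}$ but not in $B^{(q)}$. So the induced isometry cannot fix $H_{q-1}$. By Proposition 7.3, this requires $q\ge2$ and $w\le3$. Hence $(w,q,q')=(3,2,3)$, which is the excluded pair with cores $(1)$ and $(2,1)$.

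This proves Theorem A.

The right side of (1.1) counts Scopes classes up to conjugation [Ri, Corollary 3.10]. This gives Corollary B for $(p,w)\ne(2,3)$. For $(p,w)=(2,3)$, we have separated $B^{(1)}$ from the other two classes, which are Morita equivalent by [Sa]. So $M(2,3)=2$. ∎
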